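# Localized Bloch States of Rippled Channels. Convergence to Corridor Modes and an $E^{5/8}$ Lower Bound on Their Number

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the eigenstates of a 2D channel with periodically modulated hard walls. We prove that, for almost every Bloch number, there are individual nondegenerate eigenstates that converge in norm to the modes of the widest straight corridor inside the channel. The error estimate is explicit and holds for any type of classical motion. It yields at least $cE^{5/8}$ such states below energy $E$ on average over the Brillouin zone, and the same number up to logarithms for almost every Bloch number. The exponent $5/8$ had been predicted from a random-wave model, while the original estimate for the rippled channel was $E^{1/2}$. We also find the limiting structure of these states in energy space. They remain extremely localized, but they do not tend to the unperturbed states.

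&nbsp;

Periodic waveguides, such as corrugated films and modulated electron channels, combine a band spectrum with classical motion that can be chaotic. Most of their high-energy eigenstates are then expected to spread over the energy shell. Some do not, and these exceptions affect how fast the classical limit is reached. Their existence at arbitrarily high energy is hard to establish, since the mean level spacing of a 2D billiard stays constant and a regular state must avoid mixing with its neighbours.

Here we prove the existence of such states and bound their number from below. Our starting point is the work of Luna-Acosta, Méndez-Bermúdez and Izrailev [1,2] on the channel $0<y<d+a\cos x$. They expanded the exact states $\Psi^\alpha$ in the basis $\phi_l$ of the flattened channel. From the weights $w^\alpha_l=|\langle\phi_l,\Psi^\alpha\rangle|^2$ they formed the structure of eigenstates (SES) [3], the distribution of the unperturbed energy $E^0_l$. Numerically, the averaged SES follows its classical counterpart, but some states are extremely localized in energy. These were identified with the unperturbed states of transversal mode number $m=1$, which gave a count proportional to $\sqrt E$. They were later related to the horizontal bouncing-ball orbits [4].

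Bouncing-ball modes have been studied mostly in closed billiards. For the cosine billiard, an adiabatic approximation gave the counting exponent $9/10$ [5]. Löck, Bäcker and Ketzmerick [6] used sharply truncated rectangle modes and a random-wave model to predict $5/8$ instead, in agreement with their numerics. Similar truncated modes describe superscars in polygons [7]. These arguments are heuristic.

On the rigorous side, Hassell [8] showed that in almost every stadium a sequence of eigenfunctions keeps a positive part of its mass on the bouncing-ball orbits. The strongest result we know is that of Li and Zworski [9]. For almost every stretched stadium they obtain eigenfunctions that concentrate entirely in the rectangle. They stress that they do not assert convergence of individual eigenfunctions to the explicit modes, and their theorems give no rate or count. For periodic channels we obtain the convergence, a rate and a count. Like [8,9] we average over a parameter, and like [9] we correct a truncated mode by a source on the interface and exploit positivity. Our parameter is the Bloch number, so the billiard itself is never deformed.

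We set $\hbar=2m_e=1$ and consider the cell
$$\Omega=\{(x,y):\ x\in\mathbb R/2\pi\mathbb Z,\ \ f_-(x)<y<f_+(x)\}$$
with Dirichlet walls. The profiles are continuous, their graphs have finite length, and
$$\max f_-=0,\qquad \min f_+=h>0 .$$
The *corridor* is the strip $S=\{0<y<h\}$, and $1_S$ is its indicator function. The rippled channel has $h=d-a$. Another example is a flat channel with one semicircular obstacle per period on the top wall. It unfolds to a Sinai billiard and is therefore ergodic [10].

For a Bloch number $\theta\in[0,1)$ and an integer $n$, the corridor modes are
$$\Phi_{k,m}=(\pi h)^{-1/2}\,e^{ikx}\sin(\mu y)\,1_S,\qquad k=n+\theta,\quad \mu=m\pi/h. \tag{1}$$
Norms and scalar products are those of $L^2(\Omega)$, antilinear in the first slot. The positive constants $C,c$ depend only on the walls.

**Theorem.** *Let $K\ge1$, $m\ge1$ and $0<\epsilon\le1/2$. There is a union $\mathcal I$ of at most $CK^2$ intervals, of total length*
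$$|\mathcal I|\le C\,mK^{3/4}/\epsilon, \tag{2}$$
*with the following property. For every $k\in[K,2K]\setminus\mathcal I$, the channel with Bloch number $k \bmod 1$ has a simple eigenvalue $E$ and a normalized eigenstate $\Psi$ such that*
$$\|\Psi-\Phi_{k,m}\|\le\epsilon,\qquad |E-k^2-\mu^2|\le C\epsilon\,mK^{-1/4}. \tag{3}$$

The excluded fraction of $[K,2K]$ is thus small whenever $m\ll\epsilon K^{1/4}$. The proof first separates the corridor mode from the rest of the wave function. It then describes the resonances of the rest, as $k$ varies, by one self-adjoint operator, and shows that their total strength is small.

Write $\Psi=e^{ikx}v$ and $E=k^2+\lambda$, where $v\in H^1_0(\Omega)$ is periodic and extended by zero. With $\hat p=-i\partial_x$, the Schrödinger equation reads
$$q(\zeta,v)\equiv\langle\nabla\zeta,\nabla v\rangle+2k\langle\zeta,\hat pv\rangle-\lambda\langle\zeta,v\rangle=0\quad\text{for all }\zeta\in H^1_0(\Omega). \tag{4}$$
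Let $g(y)$, $0<y<h$, be the $x$-average of $v$, and put $v=u+g1_S$. Call $\mathcal V$ the space of all $u$ obtained in this way. Such a $u$ has zero $x$-average in $S$ and may jump by a constant across $y=0$ and $y=h$. By $\nabla u$ we always mean its gradient off these two lines.

The limits of the $x$-average of $u$ at $y=0$ and $y=h$, taken from outside $S$, form a vector $\ell u\in\mathbb C^2$. Any function of $y$ in $H^1_0(0,h)$ can be added to $v$. Hence a pair $(u,g)\in\mathcal V\times H^1(0,h)$ comes from some $v$ exactly when $(g(0),g(h))=\ell u$.

The form $q$ has no cross terms between $u$ and $g$, and $\hat pg=0$. Integrating by parts in $y$, we find that Eq. (4) is equivalent to
$$-g''=\lambda g,\qquad (g(0),g(h))=\ell u,\qquad q(\zeta,u)=-2\pi(\ell\zeta)^\dagger\partial g\quad\text{for all }\zeta\in\mathcal V, \tag{5}$$
where $\partial g=(-g'(0),g'(h))$.

Choose $x_\pm$ with $f_+(x_+)=h$ and $f_-(x_-)=0$. On almost every horizontal line, $u$ either has zero average or vanishes at one of the points $x_\pm$. The Poincaré inequality in $x$ and the trace inequality in $y$ therefore give
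$$\|u\|\le2\|\nabla u\|,\qquad |\ell u|^2\le\|u\|\,\|\nabla u\|. \tag{6}$$
Taking $g$ linear identifies $\mathcal V$ with a closed subspace of $H^1_0(\Omega)$. So $\mathcal V$ is complete in the norm $\|\nabla u\|$ and compactly embedded in $L^2$.

We also need a crude Weyl bound: *a subspace of $\mathcal V$ on which $\|\nabla u\|\le R\|u\|$ has dimension at most $CR^2$.* By (6) we may assume $R\ge1/2$. Cover $\Omega$ by $CR^2$ rectangles of sides at most $1/R$ that do not cross $y=0,h$. If $u$ has zero mean in each, then $\|u\|\le\|\nabla u\|/(\pi R)$, which is impossible for a nonzero element of the subspace.

Let $A$ be the self-adjoint operator of the form $\|\nabla u\|^2$ in the $L^2$ closure of $\mathcal V$. Let $\Pi$ be its spectral projector on $[0,2\mu^2]$, and put $Q=(\mu^2-A/2)_+$. Then $0\le Q\le\mu^2\Pi$ and $\operatorname{rank}\Pi\le C\mu^2$. From now on $\mathcal V$ carries the scalar product
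$$[\zeta,u]=\langle\nabla\zeta,\nabla u\rangle-\mu^2\langle\zeta,u\rangle+\langle\zeta,Qu\rangle,$$
and adjoints refer to it. Since $A-\mu^2+Q=\max(A-\mu^2,A/2)$, we have, uniformly in $m$,
$$\tfrac12\|\nabla u\|^2\le[u,u]\le\|\nabla u\|^2 .$$

Define the compact self-adjoint operator $J$ on $\mathcal V$ by
$$[\zeta,Ju]=-2\langle\zeta,\hat pu\rangle .$$
It does not depend on $k$. Let $u_j$ be an orthonormal eigenbasis, with $Ju_j=\nu_ju_j$, and let $\mathcal E_s$ be the closed span of the $u_j$ with $|\nu_j|\le s$. For $u\in\mathcal E_s$,
$$|\langle\zeta,\partial_xu\rangle|\le s\,\|\nabla\zeta\|\,\|\nabla u\|\quad\text{for all }\zeta\in H^1_0(\Omega). \tag{7}$$
For $\zeta\in\mathcal V$ this follows from the definition of $J$. It extends to $H^1_0(\Omega)$ because subtracting the $x$-average of $\zeta$ in $S$ leaves the left side unchanged and does not increase $\|\nabla\zeta\|$.

The first lemma says that the resonant functions are weakly coupled to the corridor.

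**Lemma 1.** *For $s>0$ and $u\in\mathcal E_s$,*
$$\|u\|^2\le C\min(1,s)\,[u,u],\qquad |\ell u|^2\le Cs^{1/2}\,[u,u].$$

*Proof.* By (6) it suffices to show $\|u\|^2\le Cs\|\nabla u\|^2$ when $\rho=s^{1/2}\le h/3$. Let
$$\chi(y)=\min\big(1,\ \rho^{-1}\operatorname{dist}(y,\{0,h\})\big).$$
In $S$ take $\zeta=\chi\,\partial_x^{-1}u$, using the periodic primitive with zero average. Above and below $S$ take $\zeta=2\chi\,\omega_\pm u$ respectively, where $\omega_\pm\in[0,2\pi)$ equals $x-x_\pm$ modulo $2\pi$. The jumps of $\omega_\pm$ lie outside $\Omega$, so $\zeta\in H^1_0(\Omega)$.

Integration by parts in $x$ gives $\operatorname{Re}\langle\zeta,\partial_xu\rangle=-\int\chi|u|^2$. Also $\|\nabla\zeta\|\le C(\|\nabla u\|+\rho^{-1}\|u\|)$. Then (7) yields
$$\int\chi|u|^2\le C\rho^2\|\nabla u\|^2+C\rho\,\|u\|\,\|\nabla u\|.$$

The set $\{\chi<1\}$ consists of four layers of width $\rho$. Shifting a layer by $\rho$ away from its line $y=0$ or $y=h$ moves it into $\{\chi=1\}$ without crossing a jump of $u$. The integral of $|u|^2$ over the layer is therefore at most $2\int\chi|u|^2+2\rho^2\|\nabla u\|^2$. Altogether,
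$$\|u\|^2\le C\rho^2\|\nabla u\|^2+C\rho\,\|u\|\,\|\nabla u\|,$$
and hence $\|u\|\le C\rho\|\nabla u\|$. ∎

For $k\in[K,2K]$, only the indices
$$\mathcal J=\{j:\ 1/(4K)\le\nu_j\le2/K\}$$
can make $1-k\nu_j$ small. Let $\mathcal E$ be the span of the corresponding $u_j$. The second lemma bounds the density of these resonances.

**Lemma 2.** *The set $\mathcal J$ has at most $CK^2$ elements, and $\sum_{j\in\mathcal J}\|u_j\|^2\le C$.*

*Proof.* On $\mathcal E$ we have $[u,u]\le4K[u,Ju]\le8K\|u\|\,\|\nabla u\|$. Thus $\|\nabla u\|\le16K\|u\|$, and the Weyl bound gives the first claim.

For the second, fix $1\le R\le K$. We show that $C(R^{3/2}+R^3/K)$ linear conditions on $u\in\mathcal E$ force $\|u\|\le CR^{-1}\|\nabla u\|$. Use a grid that contains the lines $y=0,h$ and has boxes of sides
$$b_x=2\pi/N,\qquad b_y=h/\lceil R\rceil,\qquad\text{where }N=\lceil R^{1/2}+R^2/K\rceil\le3R .$$

Both sides are at least $c/R$, and the walls have finite length, so at most $CR$ boxes meet the walls. Cut each of these into $\lceil R/N\rceil\le2R^{1/2}$ equal cells of diameter at most $C/R$, and require $u$ to have zero mean in each cell. These are $CR^{3/2}$ conditions. The Poincaré inequality then gives the desired estimate on the union of these boxes.

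At most $CNR$ boxes lie inside $\Omega$. In each, measure $x,y$ from a corner and set
$$\varphi(y)=\frac\pi2\sin\frac{\pi y}{b_y},\qquad U(x)=\frac1{b_y}\int_0^{b_y}\varphi\,u\,dy,\qquad \zeta=\varphi(y)\int_0^xU .$$
Impose the single condition $\int_0^{b_x}U\,dx=0$, so that $\zeta$ vanishes on the boundary of the box. Extend $\zeta$ by zero outside the interior boxes. With norms taken over their union,
$$\|u-U\|\le b_y\|\partial_yu\|,\qquad \langle\zeta,\partial_xu\rangle=-\|U\|^2,$$
$$\|\nabla\zeta\|\le C(1+b_x/b_y)\|U\|\le C(K/R)\|U\|.$$
Now (7) with $s=2/K$ gives $\|U\|\le CR^{-1}\|\nabla u\|$, which completes the estimate.

By the min-max principle, the matrix $\langle u_i,u_j\rangle$, $i,j\in\mathcal J$, has at most $C(R^{3/2}+R^3/K)$ eigenvalues above $C/R^2$. All its eigenvalues are at most $8$, by (6), and there are at most $CK^2$ of them. Summing over $R=1,2,4,\dots\le K$, its trace is at most $C+C\sum_R(R^{-1/2}+R/K)\le C$. ∎

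We collect the quantities to be controlled in the map
$$Zu=(u,\ K^{1/4}\ell u,\ K^{1/4}\Pi u)\in L^2\oplus\mathbb C^2\oplus\operatorname{Ran}\Pi ,$$
and set $M(k)=Z(1-kJ)^{-1}Z^*$. The next lemma uses a matrix form of Boole's inequality. Estimates of this type are standard in localization theory [11], and we include the short argument.

**Lemma 3.** *Suppose $\mu^2\le K^{1/2}$. There is a constant $C_0\ge1$, depending only on the walls, such that the following holds for each $t\ge C_0$. For all $k\in[K,2K]$ outside at most $CK^2$ intervals of total length at most $CK/t$, the operator $1-kJ$ is invertible and $\|M(k)\|\le2t$.*

*Proof.* With $z_j=Zu_j$ we have $M(k)=\sum_j z_jz_j^\dagger/(1-k\nu_j)$.

For $j\notin\mathcal J$, one has $|1-k\nu_j|\ge(1+K|\nu_j|)/3$. If $P_s$ is the orthogonal projector on $\mathcal E_s$, then
$$\sum_j\frac{z_jz_j^\dagger}{1+K|\nu_j|}=\int_0^\infty ZP_sZ^*\,\frac{K\,ds}{(1+Ks)^2}.$$
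Lemma 1 gives $\|ZP_sZ^*\|\le C(1+\sqrt{Ks})$. So the terms with $j\notin\mathcal J$ sum to an operator of norm at most a constant $C_0$.

For any linear functional $F$, the sum $\sum_{j\in\mathcal J}|F(u_j)|^2$ is the squared norm of $F$ on $\mathcal E$. Apply this, together with Lemma 1 at $s=2/K$, to the two components of $\ell u$ and to the $C\mu^2$ components of $\Pi u$. Adding Lemma 2, we obtain
$$\sum_{j\in\mathcal J}\|z_j\|^2\le C+CK^{1/2}K^{-1/2}+CK^{1/2}\mu^2K^{-1}\le C. \tag{8}$$

Let $D$ be the diagonal matrix with entries $k_j=1/\nu_j\le4K$, $j\in\mathcal J$, and let $Y$ have the columns $k_j^{1/2}z_j$. The resonant part of $M(k)$ is $Y(D-k)^{-1}Y^\dagger$. By (8), the matrix $\Gamma=Y^\dagger Y\ge0$ has trace at most $CK$.

Denote by $k_i^\pm$ the ordered eigenvalues of $D\pm\Gamma/t$, and exclude the intervals $[k_i^-,k_i^+]$. They contain all the $k_j$, and their lengths add up to $2\operatorname{tr}\Gamma/t\le CK/t$.

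Suppose the resonant part has an eigenvector $\xi$ with eigenvalue $\omega$, where $|\omega|\ge t$. Then $(D-k)^{-1}Y^\dagger\xi$ is an eigenvector of $D-\Gamma/\omega$ with eigenvalue $k$. This matrix lies between $D-\Gamma/t$ and $D+\Gamma/t$, so by monotonicity of eigenvalues $k$ belongs to an excluded interval. For all other $k$, $\|M(k)\|\le t+C_0\le2t$. ∎

*Proof of the Theorem.* Put $\eta=\mu K^{-1/4}$ and $t=c_0\epsilon/\eta$, where $c_0\le1/4$ is a small constant fixed below. If $t<C_0$, the choice $\mathcal I=[K,2K]$ satisfies (2) and there is nothing to prove. Otherwise $\eta\le c_0\epsilon<1$, and we take for $\mathcal I$ the intervals of Lemma 3. They satisfy (2).

Fix $k\in[K,2K]\setminus\mathcal I$. On $\mathcal V$ we have $q(\zeta,u)=[\zeta,Tu]$, where
$$T=1-kJ-Z^*\Theta Z,\qquad \Theta=(\lambda-\mu^2)\oplus0\oplus K^{-1/2}Q .$$
Restrict $\lambda$ to the window
$$|\lambda-\mu^2|\le\frac1{4t}=\frac{\eta}{4c_0\epsilon}. \tag{9}$$
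Since $K^{-1/2}\|Q\|\le\eta^2\le1/(4t)$, we get $\|M\Theta\|\le1/2$. Hence $T$ is invertible, and $ZT^{-1}Z^*=(1-M\Theta)^{-1}M$ has norm at most $4t$. Two of its blocks give
$$\|\ell T^{-1}\ell^*\|\le4tK^{-1/2},\qquad \|T^{-1}\ell^*\|_{\mathbb C^2\to L^2}\le4tK^{-1/4}. \tag{10}$$

Writing $\lambda=\kappa^2$, the system (5) reduces to $-g''=\kappa^2g$ and
$$u=-2\pi T^{-1}\ell^*\partial g,\qquad (g(0),g(h))=-G\,\partial g/\kappa,\qquad G\equiv2\pi\kappa\,\ell T^{-1}\ell^* . \tag{11}$$
The $2\times2$ matrix $G$ is Hermitian and continuous in $\kappa$. Set
$$\gamma=16\pi c_0\epsilon K^{-1/4},\qquad \kappa=\mu+2\sigma/h,\qquad |\sigma|\le2\gamma .$$
For small $c_0$ we have $\gamma\le1/4$, and therefore $0<\kappa\le2\mu$ and
$$|\lambda-\mu^2|\le12\mu\gamma/h=192\pi c_0\epsilon\eta/h. \tag{12}$$
For small $c_0$ this lies within (9). Then (10) gives $\|G\|\le\gamma$.

The general solution for $g$ is $\beta_1\sin(\kappa y-\sigma)+\beta_2\cos(\kappa y-\sigma)$. In terms of the orthogonal vectors $e_1=(-1,(-1)^m)$ and $e_2=(1,(-1)^m)$,
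$$(g(0),g(h))=\beta_1\sin\sigma\,e_1+\beta_2\cos\sigma\,e_2,\qquad \partial g/\kappa=\beta_1\cos\sigma\,e_1-\beta_2\sin\sigma\,e_2 .$$
Let $G_{ij}$ be the entries of $G$ in this basis and $\tau=\tan\sigma$. The boundary condition in (11) becomes
$$\beta_2=-\frac{G_{21}\,\beta_1}{1-\tau G_{22}},\qquad \beta_1\left[\tau\left(1+\frac{|G_{12}|^2}{1-\tau G_{22}}\right)+G_{11}\right]=0. \tag{13}$$

Here $1-\tau G_{22}\ge1/2$. The square bracket is real and continuous in $\sigma$. At $\sigma=\pm2\gamma$ it has the sign of $\sigma$, because $|\tau|\ge2\gamma>|G_{11}|$ there. It therefore vanishes at some intermediate $\sigma$, which gives an eigenvalue $E=k^2+\lambda$. This eigenvalue is simple, since $\beta_1$ determines $\beta_2$ and then $u$. The energy estimate in (3) follows from (12).

Take $\beta_1=1$. Then $|\beta_2|\le2\gamma$, so $|g-\sin\mu y|\le4\gamma$ and $|\partial g|\le C\mu$. By (10) and (11), $\|u\|\le C\mu tK^{-1/4}=Cc_0\epsilon$. Thus $\|v-\sin(\mu y)1_S\|\le Cc_0\epsilon$, with $C$ independent of $c_0$. Choosing $c_0$ small and normalizing proves (3). ∎

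We now return to the energy representation for the profile $f=d+a\cos x$, with $0<a<d$. In the original coordinates the unperturbed basis of [1,2] is
$$\phi_{j,n}=(\pi f)^{-1/2}\sin(j\pi y/f)\,e^{i(n+\theta)x},\qquad E^0_{j,n}=(n+\theta)^2+(j\pi/d)^2 .$$
With $r(x)=(d-a)/f(x)$, integration over $y$ gives
$$C_{jp}\equiv\langle\phi_{j,n+p},\Phi_{n+\theta,m}\rangle=\frac{(-1)^m m}{\pi^2}\int_0^{2\pi}e^{-ipx}\,\frac{\sqrt r\,\sin(j\pi r)}{j^2r^2-m^2}\,dx. \tag{14}$$
These numbers depend on neither $n$ nor $\theta$. For a state obeying (3),
$$\sum_{j,p}\big|\,w^\alpha_{j,n+p}-|C_{jp}|^2\big|\le2\epsilon .$$
So, for fixed $m$ and $\epsilon\to0$, the weights converge to a fixed pattern, and the inverse participation ratio tends to $\sum|C_{jp}|^4>0$. The effective number of components stays finite at arbitrarily high energy.

The states with growing $m$ are also localized in energy. The flattening transformation is smooth, so it changes $H^1_0$ norms by bounded factors, and $\sum(j^2+p^2)|C_{jp}|^2\le Cm^2$. All the states constructed above have $m\le C\epsilon K^{1/4}$. Their weight on $j+|p|>K^{1/4}$ is therefore at most $C\epsilon^2$. Apart from this weight, their SES lies in the window $|E^0/E-1|\le CE^{-3/8}$, whereas the classical energy shell has a width proportional to $E$.

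These states are not, however, unperturbed. The resemblance to $\phi_{1,n}$ observed in [1,2] never becomes exact.

**Proposition.** *Let $\psi=(\pi f)^{-1/2}\sin(\pi y/f)$, and let $\psi_{\rm av}$ be its average over each horizontal section of $\Omega$. For every $\theta$,*
$$\limsup_{n\to\infty}\ \max_\alpha\, w^\alpha_{1,n}\le\|\psi_{\rm av}\|^2<1 .$$

*Proof.* Take normalized eigenstates $e^{ikx}v_n$, $k=n+\theta$, along a sequence that attains the upper limit. Pass to a subsequence on which $v_n$ converges weakly to some $v$, with $\|v\|\le1$. For $\zeta\in C_c^\infty(\Omega)$, Eq. (4) gives
$$2k\langle\hat p\zeta,v_n\rangle-\lambda_n\langle\zeta,v_n\rangle=O(1).$$
Divide by $2k+|\lambda_n|$ and pass to a further subsequence. In the limit either $v=0$, or $\hat pv=\nu v$ in $\Omega$ for a real $\nu$. In both cases $|v|$ is constant on horizontal sections, which are connected. Hence
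$$|\langle\psi,v\rangle|\le\langle\psi,|v|\rangle=\langle\psi_{\rm av},|v|\rangle\le\|\psi_{\rm av}\| .$$
Finally, $\|\psi_{\rm av}\|<1$ because $\psi$ is not constant on the sections. ∎

It remains to count the localized states, again for general walls. Let $N_\epsilon(E;\theta)$ be the number of pairs $(n,m)$, $n\ge1$, for which $\Phi_{n+\theta,m}$ lies within $\epsilon\le1/2$ of a normalized nondegenerate eigenstate of energy at most $E$. Different pairs give different eigenstates, since the modes (1) are orthonormal and each squared overlap exceeds $1/2$.

**Corollary.** *(a) For $E\ge C\epsilon^{-8}$,*
$$\int_0^1N_\epsilon(E;\theta)\,d\theta\ge c\,\epsilon\,E^{5/8}. \tag{15}$$

*(b) For almost every $\theta$ and all $\epsilon,\delta>0$, one has $N_\epsilon(E;\theta)\ge E^{5/8}(\ln E)^{-1-\delta}$ for all large $E$.*

*(c) For almost every $\theta$ and each $m$, there are eigenstates with $\|\Psi_n-\Phi_{n+\theta,m}\|\le Cn^{-1/4}\ln^2n$ for a set of $n$ of density one.*

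*(d) The convergence in (c), without the rate, holds for all $\theta$ outside a set of Hausdorff dimension at most $4/5$.*

*Proof.* For integers $K$ and $m_*$, consider the $Km_*$ pairs with $K\le n<2K$ and $m\le m_*$. Let $B(\theta)$ be the fraction of them for which $n+\theta$ lies in the set $\mathcal I$ belonging to $(K,m,\epsilon)$.

For each $m$, cut $\mathcal I$ at the integers and translate the pieces to $[0,1)$. There are at most $CK^2$ pieces, with total length bounded by (2). Let $\varrho$ be a measure with $\varrho(I)\le|I|^s$ for all intervals $I$, where $0<s\le1$. Hölder's inequality gives
$$\int B\,d\varrho\le K^{-1}(CK^2)^{1-s}\,(Cm_*K^{3/4}/\epsilon)^s\le CK^{1-5s/4}(m_*/\epsilon)^s. \tag{16}$$

For (a), take Lebesgue measure ($s=1$), $K=\lfloor\sqrt E/3\rfloor$ and $m_*=\lfloor c\epsilon K^{1/4}\rfloor$ with $c$ small. The mean of $B$ is then at most $1/2$. The remaining pairs give states of energy below $E$, by (3), and their mean number is at least $Km_*/2$.

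For the other parts take $K=2^i$ with $i$ large. Whenever the right side of (16) is summable in $i$, the fraction $B$ tends to zero $\varrho$-almost everywhere. The choice $s=1$, $m_*=\lfloor K^{1/4}i^{-1-\delta/2}\rfloor$, $\epsilon=i^{-\delta/4}$ gives (b). The choice $s=1$, $m_*$ fixed, $\epsilon=i^2K^{-1/4}$ gives (c).

For (d), fix $m_*$ and take $\epsilon=1/i$. The bound (16) is summable for every $s>4/5$. Frostman's lemma [12] states that a Borel set of dimension greater than $s$ carries a nonzero measure with $\varrho(I)\le|I|^s$. The set where $B$ does not tend to zero therefore has dimension at most $4/5$. A countable union over $m_*$ preserves this bound. ∎

The total number of states below $E$ is proportional to $E$. By (15), the mean fraction of localized states thus decays no faster than $E^{-3/8}$, which is slower than the $E^{-1/2}$ obtained in [1] from the $m=1$ family. The exponent $5/8$ is the one predicted in [6] for the closed cosine billiard, and here it is a proven lower bound for every channel in our class.

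Two questions remain open. We have not proved a matching upper bound, which would have to exclude, for example, walls with a flat segment of full length. Nor does the averaging decide the case of a prescribed Bloch number. In particular, our theorem does not cover closed billiards and does not imply the stadium results of [8,9].

&nbsp;

[1] G. A. Luna-Acosta, J. A. Méndez-Bermúdez, and F. M. Izrailev, *Chaotic electron motion in superlattices. Quantum-classical correspondence of the structure of eigenstates and LDOS*, cond-mat/0111547.

[2] G. A. Luna-Acosta, J. A. Méndez-Bermúdez, and F. M. Izrailev, Phys. Rev. E **64**, 036206 (2001).

[3] G. Casati, B. V. Chirikov, I. Guarneri, and F. M. Izrailev, Phys. Lett. A **223**, 430 (1996).

[4] J. A. Méndez-Bermúdez, G. A. Luna-Acosta, and F. M. Izrailev, *From chaos to disorder in quasi-1D billiards with corrugated surfaces*, cond-mat/0309595.

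[5] A. Bäcker, R. Schubert, and P. Stifter, J. Phys. A **30**, 6783 (1997).

[6] S. Löck, A. Bäcker, and R. Ketzmerick, Phys. Rev. E **85**, 016210 (2012); arXiv:1110.6307.

[7] E. Bogomolny and C. Schmit, Phys. Rev. Lett. **92**, 244102 (2004).

[8] A. Hassell, with an appendix by A. Hassell and L. Hillairet, Ann. of Math. **171**, 605 (2010).

[9] Z. Li and M. Zworski, *Bouncing-ball modes in ergodic billiards*, arXiv:2609.36501 (2026).

[10] Ya. G. Sinai, Russ. Math. Surveys **25**, 137 (1970).

[11] G. Boole, Phil. Trans. R. Soc. London **147**, 745 (1857); M. Aizenman, A. Elgart, S. Naboko, J. H. Schenker, and G. Stolz, Invent. Math. **163**, 343 (2006).

[12] P. Mattila, *Geometry of Sets and Measures in Euclidean Spaces* (Cambridge Univ. Press, 1995), Theorem 8.8.
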